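\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{The optimal Ore-degree constant for cliques in the square of a line graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2017, Faron and Postle proved that $\omega(L(G)^2)\le \frac13\sigma(G)^2$, where $\sigma(G)$ is the Ore-degree of $G$. We lower the constant to $\frac5{16}$, which is best possible. More strongly, we show that $\omega(L(G)^2)\le\frac54\max_{uv\in E(G)}d(u)d(v)$. The proof is a reduction to regular multigraphs, where a recent computer-assisted theorem of Lu, Qiao, Ying and Song applies. Faron and Postle also conjectured that a bipartite subgraph $H$ whose edges form a clique in $L(G)^2$ has at most $\frac14\sigma_G(H)^2$ edges, where $\sigma_G(H)$ is the largest degree sum in $G$ of an edge of $H$. We give a self-contained proof with the constant $0.295$, improving the constant $620/1987>0.312$ of Kumar, Mohar and Pragada.
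\end{abstract}

\section{Introduction}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. Two distinct edges of $G$ \emph{conflict} if an end of one is adjacent to an end of the other. This includes edges with a common end, so it is exactly adjacency in $L(G)^2$, the square of the line graph. A clique of $L(G)^2$ is a \emph{strong clique} of $G$, and $\chi'_s(G)=\chi(L(G)^2)$ is the \emph{strong chromatic index}. The central problem on this parameter is due to Erd\H{o}s and Ne\v{s}et\v{r}il, and was extended to multigraphs by Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST}.

\begin{conj}\label{conj:EN}
If $G$ is a multigraph, then $\chi'_s(G)\le\frac54\Delta(G)^2$.
\end{conj}

The extremal example is the graph $G_k$ with five independent sets of size $k$, arranged cyclically, in which consecutive sets are completely joined. It is $2k$-regular, and its $5k^2$ edges pairwise conflict. For graphs of large maximum degree, Wang~\cite{Wang} has shown that $1.3332\Delta(G)^2$ colors suffice.

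Much more is known about cliques. For graphs, the coefficient of $\Delta(G)^2$ in the upper bound on $\omega(L(G)^2)$ was brought down to $\frac32$ by \'Sleszy\'nska-Nowak~\cite{Nowak}, to $\frac43$ by Faron and Postle~\cite{FP}, and to $\frac{2607}{1987}$ by Kumar, Mohar and Pragada~\cite{KMP}. In a very recent preprint, Lu, Qiao, Ying and Song settled the problem using flag algebra computations.

\begin{theorem}[{\cite[Theorem 1.3]{LQYS}}]\label{thm:LQYS}
If $G$ is a multigraph of maximum degree $\Delta$, then $\omega(L(G)^2)\le\Delta^2+\lfloor\Delta/2\rfloor^2$.
\end{theorem}

The bounds of~\cite{FP,KMP} are consequences of stronger statements about the following parameter.

\begin{defn}
For a subgraph $H$ of $G$, let $\sigma_G(H)=\max_{uv\in E(H)}(d_G(u)+d_G(v))$, taken to be $0$ if $H$ has no edges. The \emph{Ore-degree} of $G$ is $\sigma(G)=\sigma_G(G)$.
\end{defn}

The main theorem of~\cite{FP} states that $|E(H)|\le\frac13\sigma_G(H)^2$ whenever $E(H)$ is a strong clique of a graph $G$. In particular, $\omega(L(G)^2)\le\frac13\sigma(G)^2$. The results of~\cite{KMP} replace $\frac13$ by $\frac{2607}{7948}>0.328$ in both statements, and we know of no better constant. Substituting into Theorem~\ref{thm:LQYS} does not help, since $\Delta(G)$ can be as large as $\sigma(G)-1$. The expected constant is $\frac5{16}$: Chen, Huang, Yu and Zhou~\cite{CHYZ} conjectured exact bounds for $\chi'_s(G)$ which have the form $\frac5{16}\sigma(G)^2+O(\sigma(G))$.

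\subsection{Main Results}

We obtain the constant $\frac5{16}$ for cliques by working with products of degrees. For a multigraph $G$ with at least one edge, let
\[
\pi(G)=\max_{uv\in E(G)}d_G(u)\,d_G(v).
\]

\begin{theorem}\label{thm:product}
If $G$ is a multigraph with at least one edge, then $\omega(L(G)^2)\le\frac54\pi(G)$.
\end{theorem}

Since $\pi(G)\le\frac14\sigma(G)^2$, we have the following.

\begin{cor}\label{cor:ore}
If $G$ is a multigraph, then $\omega(L(G)^2)\le\frac5{16}\sigma(G)^2$.
\end{cor}

Both statements hold with equality for $G_k$, which has $\pi(G_k)=4k^2$ and $\sigma(G_k)=4k$. Thus Corollary~\ref{cor:ore} gives the exact maximum for every Ore-degree divisible by four, and is within $O(\sigma(G))$ of it otherwise. Also $\pi(G)\le\Delta(G)^2$, with strict inequality unless two vertices of maximum degree are adjacent.

Product bounds have been studied for bipartite graphs, starting with a conjecture of Brualdi and Quinn Massey~\cite{BQ} that was proved fractionally and asymptotically by Luo, Yu and Zhou~\cite{LYZ}. Adnan and Wang~\cite{AW} carried their method over to the Ore-degree of bipartite graphs by weighting vertices by their degrees. We use the same weights, but as the sizes of the parts in a blow-up. Parallel edges then make the blow-up regular, so it is essential that Theorem~\ref{thm:LQYS} holds for multigraphs.

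Theorem~\ref{thm:product} needs control over edges outside the clique, so it does not give a bound in terms of $\sigma_G(H)$. For example, let $G$ be obtained from $K_k$ by attaching $k$ pendant edges at each vertex, and let $H$ consist of the $k^2$ pendant edges. Then $E(H)$ is a strong clique and $\sigma_G(H)=2k$, but $\sigma(G)=4k-2$ for $k\ge2$. This example attains the bound in the following conjecture.

\begin{conj}[Faron and Postle~\cite{FP}]\label{conj:FP}
Let $H$ be a bipartite subgraph of a graph $G$. If $E(H)$ is a strong clique of $G$, then $|E(H)|\le\frac14\sigma_G(H)^2$.
\end{conj}

The best constant known was $\frac{620}{1987}>0.312$, proved in~\cite{KMP}. Our second result improves it, and does not use Theorem~\ref{thm:LQYS}.

\begin{theorem}\label{thm:bip}
Let $H$ be a bipartite subgraph of a graph $G$. If $E(H)$ is a strong clique of $G$, then $|E(H)|\le0.295\,\sigma_G(H)^2$.
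\end{theorem}

Bounds for bipartite $H$ pass to all $H$ through the following reduction.

\begin{theorem}[Faron and Postle~\cite{FP}]\label{thm:reduction}
Let $\beta\in[\frac14,\frac13]$, and let $H$ be a subgraph of a graph $G$ such that $E(H)$ is a strong clique of $G$. Suppose that $|E(H')|\le\beta\,\sigma_{G[V(H')]}(H')^2$ for every bipartite subgraph $H'$ of $H$ with fewer edges than $H$. Then $|E(H)|\le\frac{1+\beta}4\sigma_G(H)^2$.
\end{theorem}

\begin{cor}\label{cor:general}
Let $H$ be a subgraph of a graph $G$. If $E(H)$ is a strong clique of $G$, then $|E(H)|\le0.32375\,\sigma_G(H)^2$.
\end{cor}

\begin{proof}
For every bipartite subgraph $H'$ of $H$, the set $E(H')$ is a strong clique of $G[V(H')]$. By Theorem~\ref{thm:bip}, the hypothesis of Theorem~\ref{thm:reduction} therefore holds with $\beta=0.295$.
\end{proof}

In particular, the bound $\omega(L(G)^2)\le1.295\Delta(G)^2$ for graphs has a proof that needs no computer; passing the coefficient $1.3$ was singled out in~\cite{KMP} as requiring new ideas. We do not prove Conjecture~\ref{conj:FP}. It would give the constant $\frac5{16}$ in Corollary~\ref{cor:general}, and this too remains open.

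We prove Theorem~\ref{thm:product} in Section~\ref{sec:product} and Theorem~\ref{thm:bip} in Section~\ref{sec:bip}.

\section{Proof of the Product Result}\label{sec:product}

We construct a regular multigraph whose squared line graph arises from $L(G)^2$ by replacing every vertex with a clique of the same size.

\begin{lemma}\label{lem:blowup}
Let $G$ be a multigraph with at least one edge, and let $\pi=\pi(G)$. There exist a $\pi$-regular multigraph $G^*$ and a partition of $E(G^*)$ into sets $E_e$, for $e\in E(G)$, such that
\begin{enumerate}
\item[(i)] $|E_e|=\pi$ for every $e\in E(G)$, and
\item[(ii)] distinct edges $e'\in E_e$ and $f'\in E_f$ conflict in $G^*$ if and only if $e=f$ or $e$ and $f$ conflict in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d$ for $d_G$. Replace each vertex $v$ by a set $W_v$ of $d(v)$ new vertices. For each edge $e=uv$, the set $E_e$ consists of one \emph{basic} edge between each vertex of $W_u$ and each vertex of $W_v$, together with $\pi-d(u)d(v)\ge0$ \emph{extra} edges. Each extra edge will have one end in $W_u$ and one in $W_v$. Parallel edges of $G$ receive separate sets. This gives (i).

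It remains to place the ends of the extra edges, which can be done in each set $W_u$ independently. Let $u$ be a vertex with $d(u)>0$, and let $t(u)=\sum_{e=uv}d(v)$, where the sum is over the $d(u)$ edges at $u$. Every vertex of $W_u$ is incident with exactly $t(u)$ basic edges. The number of ends to be placed in $W_u$ is
\[
\sum_{e=uv}\bigl(\pi-d(u)d(v)\bigr)=d(u)\bigl(\pi-t(u)\bigr).
\]
As $|W_u|=d(u)$, we may give exactly $\pi-t(u)$ of them to each vertex of $W_u$. The resulting multigraph $G^*$ has no loops and is $\pi$-regular.

A vertex of $W_u$ and a vertex of $W_v$ are adjacent in $G^*$ exactly when $u$ and $v$ are adjacent in $G$. Hence an end of $e'$ is adjacent to an end of $f'$ exactly when an end of $e$ is adjacent to an end of $f$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $Q$ be a strong clique of $G$, and let $\pi$ and $G^*$ be as in Lemma~\ref{lem:blowup}. Then $\bigcup_{e\in Q}E_e$ is a strong clique of $G^*$ with $\pi|Q|$ edges. Since $\Delta(G^*)=\pi$, Theorem~\ref{thm:LQYS} gives
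\[
\pi|Q|\le\pi^2+\lfloor\pi/2\rfloor^2\le\tfrac54\pi^2 .
\]
Dividing by $\pi$ completes the proof.
\end{proof}

The lemma also applies to colorings. A proper coloring of $L(G^*)^2$ gives each edge of $G$ a set of $\pi$ colors, and conflicting edges get disjoint sets. So the fractional chromatic number of $L(G)^2$ is at most $\chi'_s(G^*)/\pi$. Consequently, Conjecture~\ref{conj:EN} would imply that this fractional chromatic number is at most $\frac54\pi(G)\le\frac5{16}\sigma(G)^2$.

\section{Proof of the Bipartite Result}\label{sec:bip}

As in~\cite{FP,KMP}, we count edges from a vertex $x$ of maximum degree in $H$, and apply induction to the edges that avoid $N_G(x)$. The new step is a second count, from both ends of an edge $xy$. In this count, edges leaving $N_G(x)\cup N_G(y)$ are charged to non-adjacent pairs between $N_H(x)$ and $N_H(y)$. We first isolate the charging argument. Its use of reciprocal degrees is in the spirit of Motzkin's proof of the de Bruijn--Erd\H{o}s theorem~\cite{Motzkin}.

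\begin{lemma}\label{lem:charging}
Let $J$ be a bipartite graph with nonempty parts $A$ and $B$, and let $n_v=d_J(v)$. Let $p$, $q$, $I$ and $k_v$, for $v\in A\cup B$, be nonnegative reals, and let $o_v=\max\{k_v-n_v,0\}$. Suppose that
\begin{enumerate}
\item[(a)] $o_a\le q$ for all $a\in A$, and $o_b\le p$ for all $b\in B$;
\item[(b)] $\sum_{a\in A}o_a\le I$ and $\sum_{b\in B}o_b\le I$;
\item[(c)] $k_a+k_b\le\min\{n_a+q,\ n_b+p\}$ for all $ab\in E(J)$ with $a\in A$ and $b\in B$.
\end{enumerate}
Let $\Gamma=\sum_{v\in A\cup B}k_v-|E(J)|-I$. Then
\[
\Gamma\le
\begin{cases}
\frac12p|B|+\frac12p|A| & \text{if } p\ge q,\\[2pt]
\frac12p|B|+\frac18(|A|+q)^2 & \text{if } p<q.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\alpha=|A|$. Increasing $q$ preserves the hypotheses, so we may assume that $q\ge p$. Let $c=p/2$ if $q=p$, and let $c=(\alpha+q)^2/(8\alpha)$ if $q>p$. We must show that $\Gamma\le\frac12p|B|+c\alpha$. In both cases,
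\begin{equation}\label{eq:c}
c\ge\frac q2\qquad\text{and}\qquad c\ge\Bigl(\frac p2+w\Bigr)\Bigl(1-\frac w\alpha\Bigr)\quad\text{for all }0\le w\le q-p.
\end{equation}
This is clear if $q=p$. If $q>p$, it follows from $4\alpha q\le(\alpha+q)^2$ and
\[
4(p+2w)(\alpha-w)\le(\alpha+p+w)^2\le(\alpha+q)^2 .
\]

Let $k'_v=k_v-o_v=\min\{k_v,n_v\}$. For $ab\in E(J)$, define
\[
\varphi(ab)=\frac{k'_a}{n_a}+\frac{k'_b}{n_b}-1 .
\]
Then $\sum_{ab\in E(J)}\varphi(ab)=\sum_vk'_v-|E(J)|$. By (b), $I\ge\frac12\sum_vo_v$, and hence
\begin{equation}\label{eq:Gamma}
\Gamma\le\sum_{ab\in E(J)}\varphi(ab)+\frac12\sum_{v\in A\cup B}o_v .
\end{equation}

\begin{claim}\label{claim:cell}
For every $ab\in E(J)$, we have $\displaystyle\varphi(ab)\le\frac{p-o_b}{2n_b}+\frac{c-o_a/2}{n_a}$.
\end{claim}

\begin{proof}
Both numerators are nonnegative, by (a) and~\eqref{eq:c}. We compare $n_a$ with $n_b$.

\medskip
\noindent{\bf Case 1: $n_b\le n_a$.}
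Since $k'_b-n_b\le0$, condition (c) gives
\[
\varphi(ab)=\frac{k'_a}{n_a}+\frac{k'_b-n_b}{n_b}\le\frac{k'_a+k'_b-n_b}{n_a}\le\frac{p-o_a-o_b}{n_a}\le\frac{p-o_b}{2n_a}+\frac{p-o_a}{2n_a}.
\]
The claim follows, as $n_a\ge n_b$ and $p/2\le c$.

\medskip
\noindent{\bf Case 2: $n_a<n_b$.}
Let $w=\min\{q-p,\ n_b-n_a\}$. Condition (c) says that $k_a+k_b-n_a\le p+w$. Since $k'_a-n_a\le0$, we get
\[
\varphi(ab)\le\frac{k'_a+k'_b-n_a}{n_b}\le\frac{p+w-o_a-o_b}{n_b}\le\frac{p-o_b}{2n_b}+\frac{p/2+w-o_a}{n_b}.
\]
So it suffices to show that
\begin{equation}\label{eq:case2}
\Bigl(\frac p2+w-o_a\Bigr)\frac{n_a}{n_b}\le c-\frac{o_a}2 .
\end{equation}
If $o_a\ge p/2+w$, then the left side is at most $0$ and we are done. Suppose that $o_a<p/2+w$. As $n_a\le n_b-w$ and $n_b\le\alpha$, we have $n_a/n_b\le1-w/\alpha$. Consider the affine function
\[
\ell(t)=\Bigl(\frac p2+w-t\Bigr)\Bigl(1-\frac w\alpha\Bigr)+\frac t2 .
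\]
By~\eqref{eq:c}, we have $\ell(0)\le c$ and $\ell(p/2+w)\le q/2\le c$. Hence $\ell(o_a)\le c$, which implies~\eqref{eq:case2}.
\end{proof}

Each vertex $v$ lies in exactly $n_v$ edges of $J$, and the numerators in Claim~\ref{claim:cell} are nonnegative. Summing the claim therefore gives
\[
\sum_{ab\in E(J)}\varphi(ab)\le\sum_{b\in B}\frac{p-o_b}2+\sum_{a\in A}\Bigl(c-\frac{o_a}2\Bigr).
\]
Together with~\eqref{eq:Gamma}, this yields $\Gamma\le\frac12p|B|+c\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
We use induction on $m=|E(H)|$, the case $m=0$ being trivial. Let $\beta=0.295$ and $\sigma=\sigma_G(H)$, and let $X,Y$ be a bipartition of $H$. By symmetry, some vertex $x\in X$ has $d_H(x)=D:=\Delta(H)$. Among the neighbors of $x$ in $H$, choose $y$ so that $\alpha:=d_H(y)$ is as large as possible. Let
\[
A=N_H(y)\subseteq X\qquad\text{and}\qquad B=N_H(x)\subseteq Y,
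\]
so that $|A|=\alpha$ and $|B|=D$. Define the nonnegative integers
\[
r_x=d_G(x)-D,\qquad r_y=d_G(y)-\alpha,\qquad\lambda=\sigma-d_G(x)-d_G(y),
\]
and let
\[
p=r_y+\lambda,\qquad q=r_x+\lambda,\qquad s=\sigma-D=\alpha+r_x+r_y+\lambda .
\]
Since $ay$ and $xb$ are edges of $H$ for all $a\in A$ and $b\in B$, we have
\begin{equation}\label{eq:degrees}
d_H(a)\le D,\qquad d_G(a)\le D+q,\qquad d_H(b)\le\alpha,\qquad d_G(b)\le\alpha+p .
\end{equation}
We now bound the excess $\varepsilon:=m-Ds$ in two ways.

\begin{claim}\label{claim:first}
$\varepsilon\le\beta s^2-Dp$.
\end{claim}

\begin{proof}
At most $D\alpha$ edges of $H$ meet $B$, and at most $Dr_x$ meet $N_G(x)\setminus B$. Let $F$ be the subgraph formed by the remaining edges. If $uv\in E(F)$ and $b\in B$, then $uv$ conflicts with $xb$, so $b$ is adjacent in $G$ to $u$ or $v$. Hence $\sigma_{G-B}(F)\le\sigma-D=s$. Moreover, $E(F)$ is a strong clique of $G-B$ and does not contain $xy$. By induction, $|E(F)|\le\beta s^2$. Thus $m\le D(\alpha+r_x)+\beta s^2=D(s-p)+\beta s^2$.
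\end{proof}

\begin{claim}\label{claim:second}
If $p\ge q$, then $\varepsilon\le Dp$. If $p<q$, then $\varepsilon\le\frac12Dr_y+\frac18(s-r_y)^2$.
\end{claim}

\begin{proof}
Let
\[
R=(N_G(x)\setminus B)\cup(N_G(y)\setminus A)\qquad\text{and}\qquad O=V(G)\setminus(N_G(x)\cup N_G(y)).
\]
For $v\in(A\cup B)\setminus R$, let $k_v=|N_H(v)\cap O|$. For $v\in(A\cup B)\cap R$, let $k_v=0$. Let $J$ be the bipartite graph with parts $A$ and $B$ whose edges are the pairs that are not adjacent in $G$, and let $n_v=d_J(v)$. Let $I$ be the number of edges of $E(G)\setminus E(H)$ between $A$ and $B$, and let $i_v$ be the number of these edges at $v$. Then $H$ has exactly $\alpha D-|E(J)|-I$ edges between $A$ and $B$.

Every edge of $H$ equals or conflicts with $xy$, so it has an end outside $O$. At most $D(r_x+r_y)$ edges of $H$ meet $R$. Since $H$ is bipartite, each of the others joins $A$ to $B$, or joins $(A\cup B)\setminus R$ to $O$. With $\Gamma$ defined as in Lemma~\ref{lem:charging}, we obtain $m\le D(\alpha+r_x+r_y)+\Gamma$, that is,
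\begin{equation}\label{eq:excess}
\varepsilon\le\Gamma-D\lambda .
\end{equation}

We check the hypotheses of the lemma using~\eqref{eq:degrees}. In $G$, a vertex $b\in B$ has $\alpha-n_b$ neighbors in $A$ and at least $k_b$ neighbors in $O\cap X$. So $k_b\le n_b+p$. Similarly $k_a\le n_a+q$ for $a\in A$, and (a) holds.

In $H$, the vertex $b$ has $\alpha-n_b-i_b$ neighbors in $A$ and at least $k_b$ neighbors in $O$. As $d_H(b)\le\alpha$, we have $k_b\le n_b+i_b$. Similarly $k_a\le n_a+i_a$. Since $\sum_{a\in A}i_a=\sum_{b\in B}i_b=I$, condition (b) holds.

For (c), let $ab\in E(J)$. If $k_a=0$, then we already know that $k_a+k_b\le n_b+p$. Otherwise $a\notin R$, so $a$ is not adjacent to $x$. Let $z\in N_H(a)\cap O$. The edges $az$ and $xb$ conflict, and none of $ax$, $ab$, $zx$ is an edge of $G$. Hence $zb\in E(G)$. Thus $b$ has at least $k_a$ neighbors in $O\cap Y$, in addition to those counted above. It follows that
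\[
(\alpha-n_b)+k_b+k_a\le d_G(b)\le\alpha+p,
\]
and so $k_a+k_b\le n_b+p$. The same argument with $x,a$ and $y,b$ interchanged gives $k_a+k_b\le n_a+q$.

Now apply Lemma~\ref{lem:charging}. If $p\ge q$, then $\varepsilon\le\frac12p(D+\alpha)\le Dp$ by~\eqref{eq:excess}. If $p<q$, then, since $\alpha+q=s-r_y$,
\[
\varepsilon\le\tfrac12D(r_y+\lambda)+\tfrac18(s-r_y)^2-D\lambda\le\tfrac12Dr_y+\tfrac18(s-r_y)^2 .\qedhere
\]
\end{proof}

Suppose for a contradiction that $m>\beta\sigma^2$. Then $\varepsilon>T$, where
\[
T=\beta(s+D)^2-Ds=0.295s^2-0.41sD+0.295D^2 .
\]
By Claim~\ref{claim:first}, this forces
\[
p<p_0:=0.41s-0.295D .
\]

\medskip
\noindent{\bf Case 1: $p\ge q$.}
Claim~\ref{claim:second} gives $\varepsilon\le Dp<Dp_0$. However,
\[
T-Dp_0=0.295s^2-0.82sD+0.59D^2\ge0,
\]
because $0.82^2=0.6724<0.6962=4\cdot0.295\cdot0.59$. Hence $\varepsilon<T$, a contradiction.

\medskip
\noindent{\bf Case 2: $p<q$.}
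Let $g(r)=\frac12Dr+\frac18(s-r)^2$. This function is convex, and $0\le r_y\le p<p_0$. So Claim~\ref{claim:second} gives $\varepsilon\le\max\{g(0),g(p_0)\}$. First,
\[
T-g(0)=0.17s^2-0.41sD+0.295D^2\ge0,
\]
because $0.41^2=0.1681<0.2006=4\cdot0.17\cdot0.295$. Second, $s-p_0=0.295(2s+D)$, and so
\begin{align*}
T-g(p_0)&=0.2514875s^2-0.6585125sD+0.431621875D^2\\
&\ge0.2514s^2-0.6586sD+0.4316D^2\ \ge\ 0,
\end{align*}
because $0.6586^2<0.4338<0.4340<4\cdot0.2514\cdot0.4316$. Hence $\varepsilon\le T$, again a contradiction.
\end{proof}

\end{document}
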